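# Far tails of the density of states in organic glasses with correlated molecular orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the far tails of the density of states (DOS) of dipolar and quadrupolar glasses without assuming that the molecules are independent. For dipoles frozen from a Gibbs state with bounded susceptibility, including the full long-range interaction, the logarithm of the tail is cubic in energy. Its coefficient is given by a nonlinear electrostatic problem. For interacting quadrupoles, and for quadrupoles ordered in Voronoi domains, the tail is double exponential with a slope independent of the correlations. The exponential tails seen in simulations of the domain model therefore cannot extend to arbitrarily deep energies. For independent molecules we obtain the DOS with vanishing relative error, correcting the known formulas.

## I. Introduction

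A carrier in an amorphous organic semiconductor thermalizes several standard deviations below the centre of the DOS $P(U)$, so transport depends on the tail of this distribution [1]. Much of the disorder is electrostatic. It is commonly described by the dipolar glass (DG) and quadrupolar glass (QG) models, in which randomly oriented multipoles occupy a cubic lattice. The centre of their DOS is nearly Gaussian [2], but this does not determine the far tails.

Novikov [3] treated independent orientations by the saddle point method, replacing lattice sums with integrals. He found $\ln P\propto-|U|^3$ for the DG and a double exponential for the QG. Rigorous tails are known for related series of independent terms, such as random Dirichlet series [4] and random Euler products [5].

Real molecules are not independent, and their correlations change even the width of the DOS [6]. In later simulations of glasses made of ordered domains, Novikov found *exponential* tails [7]. He posed as an open problem whether these continue to arbitrarily deep energies, and noted that no analytic approach to locally ordered glasses existed.

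In this paper we obtain three results. We write $N(U)=\int_U^\infty P$ for the integrated DOS, and $\simeq$ means that the ratio tends to one.

1. For interacting dipoles satisfying the susceptibility bound (9), $\ln N\simeq-4U^3/27A^2$, with $A$ given by Eq. (15).
2. For interacting quadrupoles satisfying the same bound, and for the Voronoi model of Ref. [7] with any domain size, $\ln N\simeq-\lambda e^{(U-B)/\lambda-1}$. Only $B$ depends on the correlations. This answers the question of Ref. [7] for that model.
3. For independent molecules, Eqs. (6) and (20) give $P(U)$ itself with vanishing relative error. They differ from the formulas of Ref. [3] by unbounded factors.

The main step is to find the response of an infinite interacting sample to a strong nonuniform field. The thermodynamic limit of lattice dipoles in a uniform field was established in Ref. [8]. Mean-field equations for a saturating dielectric are familiar from solvation theory [9]. Here the equation is derived from the microscopic model, with its exact equation of state.

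We treat $U\to+\infty$. The other tail follows by reversing the sign of all multipoles. Lengths are in units of the lattice constant $a$, and $C$ denotes positive constants that may change from line to line.

## II. Density of states in the DG model

The state $s_n$ of site $n$ has the reference distribution $\nu$: it is a uniform unit vector with probability $c>0$, and zero otherwise. In units of $U_d=ep/\varepsilon a^2$, the energy of a carrier at the origin is $\mathcal U=\sum_{n\ne0}K(n)\cdot s_n$, where $K(x)=-x/|x|^3$. We set $K(0)=0$ and define

$$F(h)=\ln\langle e^{(h,s)}\rangle,\qquad (h,s)=\sum_n h_n\cdot s_n,\qquad S(\omega)=F(\omega K).\tag{1}$$

The distribution reweighted by $e^{(h,s)}$ is called the distribution in the field $h$. For one free site we write $f(E)=\ln\int e^{E\cdot s}d\nu$.

### A. Independent dipoles

Here $S(\omega)=\sum_{n\neq0}\varphi(z_n)$, with $z_n=\omega|n|^{-\tau}$, $\tau=2$ and $\varphi(z)=\ln(1-c+c\sinh z/z)$. The function $\varphi$ is smooth and is $O(z^2)$ at zero. At infinity, for every $k\geq0$,

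$$\varphi(z)=qz-\gamma\ln z+\ln G+r(z),\qquad z^kr^{(k)}(z)=O(1/z),\tag{2}$$

where $q=\gamma=1$ and $G=c/2$. We keep $\tau,q,\gamma,G$ general for use in Sec. III.

We evaluate the sum by the Mellin method [10]. The Epstein function $Z(t)=\sum_{n\ne0}|n|^{-t}$ continues analytically to all $t\neq3$ and grows polynomially in vertical strips. It satisfies $Z(0)=-1$ and $Z(t)=4\pi/(t-3)+Z_3+O(t-3)$ [11]. The first terms of Ewald's series give

$$Z(2)=-8.9136,\qquad Z_3=3.8219,\qquad Z'(0)=-1.111.$$

By Eq. (2), $\tilde\varphi(w)=\int_0^\infty\varphi(z)z^{-w-1}dz$ continues from $1<\operatorname{Re}w<2$ to $-1<\operatorname{Re}w<2$. Its polar parts are $q/(w-1)$ and $-\gamma/w^2+(\ln G)/w$. Repeated integration by parts shows that it decays faster than any power in the imaginary direction. In

$$S(\omega)=\frac1{2\pi i}\int_{\operatorname{Re}w=7/4}\tilde\varphi(w)Z(\tau w)\,\omega^w\,dw\tag{3}$$

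we can therefore shift the contour to $\operatorname{Re}w=-1/2$. The poles at $w=3/2,1,0$ give

$$S(\omega)=A_0\omega^{3/2}+Z(2)\omega+\ln\omega-\ln\frac c2-2Z'(0)+O(\omega^{-1/2}),\tag{4}$$

where $A_0=2\pi\tilde\varphi(3/2)$. This is $2\pi A_d$ in the notation of Ref. [3]. Equation (3) also shows that the expansion can be differentiated any number of times.

We next justify the saddle point, using the change of measure and local limit scheme of Ref. [4]. Put $V=\omega^{3/\tau}$. In the field $\omega K$, the variable $\omega\mathcal U$ has variance of order $V$ and higher cumulants $O(V)$. It is therefore asymptotically normal.

Its characteristic function at $t$ has modulus $\prod_n|e^{\varphi(z_n+itz_n)-\varphi(z_n)}|$. The single-site law has a continuous component, so compactness gives

$$|e^{\varphi(z+iy)-\varphi(z)}|\le e^{-y^2/C}\qquad(0\le z\le2,\ |y|\le2).$$

With $t_*=\max(1,|t|)$, at least $Vt_*/C$ sites satisfy $1\le t_*z_n\le2$. The product is thus at most $\exp[-V\min(t^2,|t|)/C]$. After rescaling $t$ by $V^{-1/2}$, dominated convergence shows that the standardized density converges uniformly to the normal density. Hence

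$$P(U)\simeq\frac{e^{S(\omega)-\omega U}}{\sqrt{2\pi S''(\omega)}}\qquad\text{if}\quad U-S'(\omega)=o\big(\sqrt{S''(\omega)}\big).\tag{5}$$

Taking $\omega=(2\tilde U/3A_0)^2$ with $\tilde U=U-Z(2)$, we obtain

$$P(U)\simeq\frac{16\,e^{-2Z'(0)}}{27\sqrt\pi\,cA_0^3}\,\tilde U^{5/2}\exp\left(-\frac{4\tilde U^3}{27A_0^2}\right).\tag{6}$$

This confirms the cubic term of Ref. [3]. However, the energy shift is $8.9136$ rather than $4\pi$, and the prefactor has power $5/2$ rather than $1/2$. The ratio of the true DOS to the earlier formula grows exponentially in $U^2$.

### B. Interacting dipoles

Suppose the molecules reach equilibrium at a temperature $T_g$ and freeze before the carrier arrives. On a periodic cube of odd side $L$, their weight is $e^{-H}\prod d\nu(s_n)$, where

$$H=\frac g2(s,D_Ls)+\sum_{\{n,j\}}\Phi_{n-j}(s_n,s_j),\qquad g=\frac{p^2}{\varepsilon a^3kT_g}.\tag{7}$$

Here $\Phi$ is any continuous pair potential with the full cubic symmetry and $\sum_j\sup|\Phi_j|<\infty$, taken between nearest images. Vacancies equilibrate together with the orientations.

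The dipolar kernel is $D(n)=(1-3\hat n\hat n)/|n|^3$, with $D(0)=0$. Its Fourier transform is bounded, is continuous for $k\neq0$, and satisfies (Ref. [8], Proposition 2.1)

$$\hat D(k)=4\pi\hat k\hat k-\tfrac{4\pi}3+o(1),\qquad k\to0.\tag{8}$$

The operator $D_L$ has the same transform on the discrete wave vectors, with $\hat D(0)=-4\pi/3$. This is the usual conducting boundary condition. By Riemann sums and Parseval's identity, its kernel converges to $D$ in $\ell^2$.

The glass is any limit point of these distributions as $L\to\infty$. It is translation invariant, and $\langle s_n\rangle=0$ by symmetry.

We assume that the susceptibility is bounded. That is, for some $\kappa$ and all $y$ and $h$,

$$\operatorname{Var}\,(y,s)\le\kappa\|y\|^2\quad\text{in the field }h,\tag{9}$$

on all large periodic cubes and all cubes with free boundaries.

**A sufficient condition.** The following argument is that of Bauerschmidt and Bodineau [12]. Let $H=\frac12(s,Ws)$, with the spectrum of $W$ in $[w-\Delta,w]$. Let $\chi$ bound the covariance of every single-site law proportional to $e^{E\cdot s-w|s|^2/2}d\nu$. One may always take $\chi=\max|s|^2$.

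Put $Y=w-W$, and write $e^{(s,Ys)/2}$ as the average of $e^{(Y^{1/2}\xi,s)}$ over a standard Gaussian vector $\xi$. Given $\xi$, the sites are independent, so the conditional variance of $(y,s)$ is at most $\chi\|y\|^2$. The negative logarithm of the density of $\xi$ has Hessian at least $1-\chi\Delta$. If $\chi\Delta<1$, the Brascamp–Lieb variance inequality [13] bounds the variance of the conditional mean by $\chi^2\Delta\|y\|^2/(1-\chi\Delta)$. Thus (9) holds with $\kappa=\chi/(1-\chi\Delta)$.

For $c=1$ and $\Phi=0$ we have $\chi=1/3$. Replace each dipole by a uniformly polarized ball of radius $1/2$. Positivity of the field energy then gives Onsager's bound $\hat D\ge-8$ [14], and $\operatorname{tr}\hat D=0$ gives $\hat D\le16$. So (9) holds for $g<1/8$. For comparison, $p=3$ D, $a=1$ nm, $\varepsilon=3$ and $T_g=350$ K give $g\approx0.06$.

**Local equilibrium.** Let $m(h)$ be the array of mean spins in the field $h$. The Hessian of $F$ lies between $0$ and $\kappa$. For an increment $\delta h$ and the resulting change $\delta m$, this gives

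$$\|\delta m\|^2\le\kappa(\delta h,\delta m),\qquad 0\le F(h+\delta h)-F(h)-(\delta h,m)\le\tfrac\kappa2\|\delta h\|^2.\tag{10}$$

In particular, $m$ is $\kappa$-Lipschitz. These bounds pass to the infinite glass for finitely supported fields, and then to all $h\in\ell^2$. They also show that $\mathcal U$ converges in mean square and that $S$ is finite.

Let $b$ be a cube of side $l$, with indicator $1_b$, and let $\|\cdot\|_b$ be the root mean square over its sites. Denote by $m^b(\cdot)$ the response of this cube with free boundaries. With $m=m(h)$ and $u=h-gDm$, we claim that

$$\|m-m^b(u+gD1_bm)\|_b\le\epsilon_l,\qquad\epsilon_l\to0\quad(l\to\infty),\tag{11}$$

uniformly in $h$. On periodic cubes, with $D_L$ in the definition of $u$, the same holds up to an error that vanishes as $L\to\infty$.

To prove this, start on a periodic cube and condition on the spins outside $b$. The inner spins form a free cube in the field $h-gD_L1_{b^c}s$, perturbed by an energy $\Psi$. This energy consists of the boundary terms of $\Phi$ and the difference $D_L-D$ inside $b$. Hence $\limsup_L\sup|\Psi|=o(l^3)$.

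The perturbed law has relative entropy at most $2\sup|\Psi|$ with respect to the unperturbed one. By the entropy inequality and Eq. (10), the change $\delta m$ in its mean satisfies

$$(y,\delta m)\le2\sup|\Psi|+\kappa\|y\|^2/2\quad\text{for all }y.$$

Thus $\|\delta m\|^2\le4\kappa\sup|\Psi|$.

We now replace the outer spins in the field by their means. By (9), the variances of $D_L1_{b^c}s$, summed over $b$, are at most

$$\kappa\sum_{n\in b,\,j\notin b}|D_L(n-j)|^2,$$

which tends to a quantity $O(l^2)$ as $L\to\infty$. Since $m^b$ is Lipschitz, averaging over the outer spins proves the periodic version of (11).

For finitely supported $h$, the periodic responses converge site by site and have bounded $\ell^2$ norms. Since $D_L\to D$ in $\ell^2$, the fields $u$ also converge site by site. This proves (11) for such $h$, and continuity gives the general case.

**Equation of state.** Call a pair of constant vectors $(M,u)$ *balanced* if

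$$d_l(M,u)=\|M-m^b(u+gD1_bM)\|_b\to0\qquad(l\to\infty).$$

The matrix $\sum_{n,j\in b}D(n-j)$ is traceless and has cubic symmetry, so it vanishes. Applying the first inequality in (10) to $m^b$, we find for two balanced pairs

$$|M-M'|^2\le\kappa(u-u')\cdot(M-M').$$

In a balanced pair, therefore, $u$ determines $M$.

Let $\psi_L(E)$ be $L^{-3}F$ for the periodic cube in a uniform field $E$. The gradients $\nabla\psi_L$ are bounded and uniformly Lipschitz. Let $\bar m$ be a subsequential limit. By the periodic version of (11), the pair $(\bar m(E),\,E+\frac{4\pi}3g\bar m(E))$ is balanced.

Its second entry takes every value, by Brouwer's theorem, since $\bar m$ is bounded and continuous. Every balanced pair is consequently of this form. Applying this to the pairs from any other subsequence shows that $\bar m$ is unique. Hence $\psi=\lim\psi_L$ exists, and every balanced pair satisfies

$$M=\nabla\psi\big(u-\tfrac{4\pi}3gM\big).\tag{12}$$

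We also have $0\le\psi(E)\le\kappa|E|^2/2$ and $\psi(E)\le\max_sE\cdot s$. Moreover $|\psi-f|\le C$, because $|H|\le CL^3$.

**Macroscopic limit.** Identify a lattice field $h^R$ with the step function $h^R_{\lfloor Rx\rfloor}$. Let $\Pi$ be the orthogonal projection onto gradient fields in $L^2(\mathbb R^3)$. We show that if $h^R\to h$ in $L^2$ as $R\to\infty$, then

$$R^{-3}F(h^R)\to\Lambda(h)=\inf_{v=\Pi v}\int\Big[\psi(h-v)+\frac{|v|^2}{8\pi g}\Big]dx.\tag{13}$$

For $g=0$ this means $\Lambda(h)=\int\psi(h)\,dx$.

Let $M^R$ and $u^R$ be the step functions of $m(h^R)$ and $h^R-gDm(h^R)$. Both are obtained from $h^R$ by Lipschitz maps of $\ell^2$ that commute with translations. They therefore inherit its boundedness and its equicontinuity under translations in $L^2$. By the Kolmogorov–Riesz theorem, a subsequence converges weakly in $L^2$, and almost everywhere, to limits $M$ and $u$.

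Test $u^R$ against functions whose Fourier transforms are smooth and compactly supported away from zero. Their lattice samples contain only wave vectors $O(1/R)$, so Eq. (8) gives

$$u=h-g\big(4\pi\Pi-\tfrac{4\pi}3\big)M.$$

Now fix $l$ and apply (11) to every translate of $b$. In each translate, replace $m$ and $u$ by their values at one corner. By equicontinuity, the resulting error, viewed as a step function, tends to zero in $L^2$. Hence $d_l(M(x),u(x))\le\epsilon_l$ almost everywhere, for every $l$. The pair $(M(x),u(x))$ is thus balanced, and Eq. (12) becomes

$$M=\nabla\psi(h-4\pi g\Pi M).\tag{14}$$

The difference of two solutions satisfies $\|\delta M\|^2\le-4\pi g\kappa(\delta M,\Pi\,\delta M)\le0$, by (10). The solution $M[h]$ is therefore unique, and the whole family $M^R$ converges weakly to it. Dominated convergence gives

$$R^{-3}F(h^R)=R^{-3}\int_0^1(h^R,m(th^R))\,dt\to\int_0^1(h,M[th])\,dt.$$

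For $g>0$, the functional in (13) is continuous, strictly convex and coercive. Its minimizer satisfies $v=4\pi g\Pi\nabla\psi(h-v)$, so $\nabla\psi(h-v)$ solves (14). Differentiating the minimum gives $\nabla\Lambda(h)=M[h]$, which also holds for $g=0$. Since $\Lambda(0)=0$, Eq. (13) follows.

**The tail.** With $R=\omega^{1/2}$ we have $\omega K(n)=K(n/R)$. Removing this field from the sites $|n|\le\delta R$ changes $F$ by at most $C\delta R^3$, because $|s_n|\le1$. The corresponding change in $\Lambda$ is at most $4\pi\delta$. The remaining field is square integrable, so (13) applies. Letting $\delta\to0$ gives

$$S(\omega)\simeq A\omega^{3/2},\qquad A=\inf_{v=\Pi v}\int\Big[\psi(K-v)+\frac{|v|^2}{8\pi g}\Big]dx.\tag{15}$$

The choice $v=0$ shows that $A$ is finite. If $A$ vanished, a minimizing sequence would have $v\to0$. Fatou's lemma would then give $\psi(K)=0$ almost everywhere, contradicting $\psi\ge f-C$.

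We pass to the DOS by Cramér's change of measure. Chebyshev's inequality gives $\ln N(U)\le S(\omega)-\omega U$. For the converse, choose $\eta>0$ and let $J$ be the interval of $\omega$ on which $U+\eta\le S'\le U+2\eta$. At some point of $J$ we have $S''=\eta/|J|$.

If $\eta|J|\geq2$, the distribution in this field gives probability at least $1/2$ to $U<\mathcal U<U+3\eta$. Therefore

$$\ln N(U)\ge S(\omega)-\omega(U+3\eta)-\ln2\qquad\text{for some }\omega\in J.\tag{16}$$

Convexity and (15) imply $S'\simeq\frac32A\omega^{1/2}$. For $\eta=\epsilon U$, the length $|J|$ is of order $\epsilon U^2$, so (16) applies. The two bounds agree as $\epsilon\to0$, and

$$\boxed{\ \ln N(U)\simeq-\frac{4U^3}{27A^2}.\ }\tag{17}$$

Inversion symmetry makes $\psi$ even, so both tails have the same coefficient.

### C. Weakly interacting dipoles

The coefficient can be made explicit for $c=1$, $\Phi=0$ and small $g$. Now $\nabla f(E)=\mathcal L(|E|)\hat E$, where $\mathcal L(z)=\coth z-1/z$. We need two estimates of $\nabla\psi$.

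First, condition on all spins but one. The field on that spin has mean $E+\frac{4\pi}3g\nabla\psi$ as $L\to\infty$, and variance $O(g^2)$. The derivatives of $\nabla f$ are bounded, so, uniformly in $E$,

$$\nabla\psi=\nabla f+\tfrac{4\pi}3g\,(\nabla^2f)\nabla f+O(g^2).$$

Second, the variance decomposition used to prove (9) gives

$$\nabla^2\psi_L(E)=\big\langle\nabla^2f\big(E+(Y^{1/2}\xi)_0\big)\big\rangle+O(g).$$

Given $s$, the vector $Y^{1/2}\xi$ is Gaussian with mean $Ys$ and covariance $Y$. By translation invariance, its mean square at one site is at most $\Delta^2+3\Delta=O(g)$. Hence $|\nabla\psi-\nabla f|\le Cg^{1/2}|E|$.

Together these estimates give

$$\big|\psi-f-\tfrac{2\pi}3g|\nabla f|^2\big|\le C\min(g^2|E|,\ g^{1/2}|E|^2).$$

At $E=K(x)$, this error integrates to $O(g^{5/4})$, as is seen by splitting at $|x|=g^{-3/4}$.

Expanding (15) in $v$, with the remainder bounded by (10), we find

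$$A=\int\psi(K)\,dx-2\pi g\|\Pi\nabla\psi(K)\|^2+O(g^2).$$

Here $\|\nabla\psi(K)-\nabla f(K)\|=O(g^{1/2})$. The radial field $\nabla f(K)$ is a gradient, so

$$A=A_0-\tfrac{4\pi}3g\|\nabla f(K)\|^2+O(g^{5/4}).$$

The product formula for $\sinh z$ gives $A_0=\frac43\sqrt{2\pi}\,\zeta(3/2)$. Using $\mathcal L^2=1-\mathcal L'-2\mathcal L/z$ and the partial fractions of $\mathcal L$, we also obtain

$$\|\nabla f(K)\|^2=2\pi\int_0^\infty\frac{\mathcal L^2\,dz}{z^{5/2}}=9\pi\int_0^\infty\frac{z/3-\mathcal L}{z^{7/2}}\,dz=\frac{9\sqrt2\,\zeta(7/2)}{\pi^{3/2}}.$$

Thus

$$A=A_0\Big[1-\frac{9\zeta(7/2)}{\pi\zeta(3/2)}\,g+O(g^{5/4})\Big],\tag{18}$$

where $A_0\approx8.731$ and the coefficient of $-g$ is about $1.236$. Weak dipolar interaction makes the tail steeper without changing its exponent.

## III. Density of states in the QG model

An occupied site now carries a traceless symmetric tensor $s_n$ with fixed eigenvalues $q_1\ge q_2\ge q_3$, not all zero. Under $\nu$ its orientation is uniform. The kernel is defined by $K(x)\cdot s=\hat x\cdot s\hat x/|x|^3$. We put

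$$q=q_1,\qquad\lambda=4\pi q/3.$$

Axial quadrupoles have eigenvalues $(2,-1,-1)$ in units of $eQ/4\varepsilon a^3$. Planar ones have eigenvalues $(1,0,-1)$ in units of $eQ/2\varepsilon a^3$.

### A. Independent quadrupoles

We use Sec. II A with $\tau=3$ and $\varphi(z)=f(zK(\hat x))$, which does not depend on $\hat x$. Laplace's method on the sphere gives Eq. (2) with

$$\gamma=1,\quad G=\frac{c}{2\sqrt{(q_1-q_2)(q_1-q_3)}}\qquad(q_1>q_2),$$

$$\gamma=\frac12,\quad G=c\sqrt{\frac{\pi}{12q}}\qquad(q_1=q_2).$$

The expansion is uniform for $|\arg z|\le\pi/4$, so Cauchy's formula supplies the derivative bounds.

Two poles in Eq. (3) now merge at $w=1$, and

$$S(\omega)=\lambda\omega\ln\omega+B_0\omega+\gamma\ln\omega-\ln G-3\gamma Z'(0)+O(\omega^{-1/2}),\tag{19}$$

where

$$B_0=qZ_3+\frac{4\pi}3\int_0^\infty\frac{\varphi(z)-qz\,1_{z>1}}{z^2}\,dz.$$

Equation (5) yields

$$P(U)\simeq\frac{e^{-3\gamma Z'(0)}}{G\sqrt{2\pi\lambda}}\,\omega^{\gamma+1/2}e^{-\lambda\omega},\qquad\omega=e^{(U-B_0)/\lambda-1}.\tag{20}$$

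The continuum approximation of Ref. [3] omits $qZ_3$. It therefore overestimates $-\ln P$ by the factor $e^{3Z_3/4\pi}\approx2.49$ at every concentration. In this comparison we match the axial tails by their value of $q$; with the energy defined as above, the slower tail is the positive one. For a general quadrupole, the slope is set by the extreme eigenvalue of the whole tensor, rather than by its axial or planar part separately.

### B. Interacting quadrupoles

The quadrupole–quadrupole energy decays as $r^{-5}$ and can be included in $\Phi$. We take Eq. (7) with $g=0$ and again assume (9). By the sufficient condition above, this holds for quadrupolar forces when $T_g$ is high enough. Cubic symmetry gives $\langle s_n\rangle=0$. The proof of (13) applies unchanged, with $\Lambda(h)=\int\psi(h)\,dx$.

Put $R=\omega^{1/3}$, and call the sites $0<|n|\le\delta R$ the core. Let $h^{\rm out}$ be the part of $\omega K$ outside it. Given the other spins, the core has a density with respect to $\prod d\nu$ of at least $e^{-C|{\rm core}|}$. Therefore

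$$\sum_{\rm core}[\varphi(z_n)-C]\le S(\omega)-F(h^{\rm out})\le\sum_{\rm core}qz_n.\tag{21}$$

This is proved on periodic cubes and passes to the limit. By Eq. (2), the two sides differ by $O(\omega\delta^3\ln(1/\delta))$. Partial summation identifies $Z_3$ as the constant in

$$\sum_{\rm core}|n|^{-3}=4\pi\ln(\delta R)+Z_3+o(1).$$

Apply (13) to $h^{\rm out}$ and then let $\delta\to0$. This gives

$$S(\omega)=\omega[\lambda\ln\omega+B+o(1)],\qquad B=qZ_3+\int\Big[\psi(K(x))-\frac{q\,1_{|x|<1}}{|x|^3}\Big]dx.\tag{22}$$

The integral converges because its integrand is $O(|\ln|x||)$ at zero and $O(|x|^{-6})$ at infinity.

Difference quotients of the convex function $S$ give $S'=\lambda\ln\omega+B+\lambda+o(1)$. For any fixed $\eta$, we thus have $|J|\to\infty$, and (16) applies. For the upper bound, take $\omega=e^{(U-B)/\lambda-1}$ in Chebyshev's inequality. Letting $\eta\to0$ after $U\to\infty$, we obtain

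$$\boxed{\ \ln N(U)\simeq-\lambda\exp\Big(\frac{U-B}{\lambda}-1\Big).\ }\tag{23}$$

Only Eq. (22) and the convexity of $S$ were used in this last step.

### C. Quadrupoles ordered in domains

We now take the Voronoi model of Ref. [7] in infinite volume. Each site is independently a seed with probability $\rho\in(0,1)$, so the typical domain size is $\rho^{-1/3}$. Each seed has an independent mark drawn from $\nu$, with $c=1$. Every site takes the mark of its nearest seed, with ties broken lexicographically.

Two spins are correlated only through a common seed. The probability of sharing one is summable over their separation, so $\mathcal U$ converges in mean square. We prove (22) from two estimates, without assuming (9).

**Additivity.** Take disjoint cubes $b$ of side $l$ and total volume $V$. Let the field be a constant $E_b$ on each, with the $E_b$ in a fixed bounded set. Allow arbitrary values $h_n$ on a further finite set $X$, and zero elsewhere. There is a function $\psi$ such that

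$$\sum_X[f(h_n)+\ln\rho]-\epsilon_lV\le F(h)-l^3\sum_b\psi(E_b)\le\sum_X\max_sh_n\cdot s+\epsilon_lV,\tag{24}$$

where $\epsilon_l\to0$.

To see this, let $\mathcal W_b$ be the event that every surface site of $b$ is a seed whose mark maximizes $E_b\cdot s$ to within $1/l$. Such a mark has probability at least $l^{-3}/C$. Hence $\mathcal W_b$ has probability at least $e^{-Cl^2\ln l}$.

On this event, every site of $b$ has its nearest seed in $b$. Conditioned cubes are therefore independent. Define

$$\psi^{(l)}(E)=l^{-3}\ln\big\langle e^{E\cdot\sum_b s_n}\,\big|\,\mathcal W_b\big\rangle.$$

Restrict the average to the events $\mathcal W_b$, and require every site of $X$ to be a seed. This gives the lower bound in (24) with $\psi^{(l)}$ in place of $\psi$.

For the upper bound, start from any configuration and overwrite the cube surfaces with independent samples from $\mathcal W_b$. Each site of $b$ either keeps its mark or receives a nearly optimal one. Thus $E_b\cdot s_n$ falls by at most $1/l$, which proves the upper bound with $\psi^{(l)}$.

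Finally, tile a cube of side $L\to\infty$ in a uniform field with cubes of side $l$. The two bounds show that $\psi(E)=\lim L^{-3}F(E1_{\rm cube})$ exists and differs from $\psi^{(l)}$ by a quantity tending to zero. This proves (24). The function $\psi$ is convex and nonnegative, and $f(E)+\ln\rho\le\psi(E)\le\max_sE\cdot s$.

**Weak fields.** If $h$ is supported on $V$ sites and $|h_n|\le\eta$, then for sufficiently small $\eta$

$$F(h)\le CV\eta^2\ln(1/\eta).\tag{25}$$

Tile the lattice with cubes of side $l$. Write $s=s'+s''$, where $s'$ is supported on the cubes that contain a seed and $s''$ on the empty ones.

Each $s'_n$ has mean zero and depends only on sites within distance $2l$. The lattice therefore splits into $(5l)^3$ classes of independent variables. The inequalities of Hölder and Hoeffding give $\ln\langle e^{2(h,s')}\rangle\le Cl^3V\eta^2$.

Different cubes are empty independently, so

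$$\ln\langle e^{2(h,s'')}\rangle\le Ve^{C\eta l^3}(1-\rho)^{l^3}.$$

Choose $l^3$ comparable to a large multiple of $\ln(1/\eta)$. The Cauchy–Schwarz inequality then proves (25). In particular, $\psi(K)$ is integrable at infinity.

**The tail.** Split $\omega K=h^{\rm in}+h^{\rm far}$ at $|n|=rR$, with $r>1$. Apply (24) with $X$ equal to the core. In the rest of the inner region, approximate the field by constants on cubes. For fixed $l$ and $\delta$, this changes $F$ by $o(\omega)$.

Take $\omega\to\infty$, then $l\to\infty$, then $\delta\to0$. As in Sec. III B,

$$F(h^{\rm in})=\omega[\lambda\ln\omega+B_r+o(1)].$$

Here $B_r$ is the constant in (22) with the integral restricted to $|x|<r$, so $B_r\to B$ as $r\to\infty$.

Next divide $h^{\rm far}$ into the shells $2^jrR<|n|\le2^{j+1}rR$, $j\geq0$. Use Hölder's inequality with weights $2^{-j-1}$ and apply (25) to each shell. For fixed $\epsilon$ and large $r$, the sum converges and gives

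$$F(\pm h^{\rm far}/\epsilon)\le C_\epsilon\,\omega\,r^{-3}\ln r.$$

By convexity,

$$(1+\epsilon)F\Big(\frac{h^{\rm in}}{1+\epsilon}\Big)-\epsilon F\Big(-\frac{h^{\rm far}}\epsilon\Big)\le S(\omega)\le(1-\epsilon)F\Big(\frac{h^{\rm in}}{1-\epsilon}\Big)+\epsilon F\Big(\frac{h^{\rm far}}\epsilon\Big).$$

Rescaling $h^{\rm in}$ only rescales $\omega$ and $r$. Let $\omega\to\infty$ and then $r\to\infty$. Both bounds on $S/\omega-\lambda\ln\omega$ become $B+O(\epsilon)$. This proves (22), and hence **the tail (23) holds for every domain size**.

## IV. Discussion: implications for charge carrier transport

For a true exponential tail $e^{U/E_e}$ at negative energies, the occupied DOS $P(U)e^{-U/kT}$ cannot be normalized when $kT<E_e$. This does not happen in any model treated here, because $S$ is always finite. The exponential tails simulated in the Voronoi model describe an intermediate range of energies. They may still govern transport on experimental time scales.

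The mean energy of a thermalized carrier is $U_{\rm eq}=-S'(1/kT)$, with $S$ taken for the lower tail and $kT$ in our energy units. As $T\to0$,

$$U_{\rm eq}\simeq-\tfrac32A\,(kT)^{-1/2}\quad\text{(DG)},$$

$$U_{\rm eq}=-\lambda\ln(1/kT)-B-\lambda+o(1)\quad\text{(QG)}.$$

For axial quadrupoles, $\lambda$ differs by exactly a factor of two between electrons and holes. The asymmetry noted in Ref. [3] thus survives both interactions and domain order, with an unchanged ratio of slopes.

The results have some limits. For correlated glasses we have determined the leading term of $\ln N$, but not the prefactor of $P$ or the energy at which the asymptotics sets in. Gibbs states that violate (9) are not covered, nor are the smoothed and antiferroelectric variants simulated in Ref. [7]. We have not calculated the mobility.

## V. Conclusion

The cubic and double exponential tails of electrostatic disorder do not require independent molecules. In the DG model, interactions enter through the single constant $A$, determined by the dielectric equation of state and the depolarization energy. In the QG model, interactions and Voronoi domains only shift the double exponential along the energy axis. For independent molecules, Eqs. (6) and (20) give the asymptotic DOS in full, including the lattice constants lost in the continuum approximation.

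## References

1. H. Bässler, Phys. Status Solidi B **175**, 15 (1993).
2. A. Dieckmann, H. Bässler, and P. M. Borsenberger, J. Chem. Phys. **99**, 8136 (1993); S. V. Novikov and A. V. Vannikov, JETP **79**, 482 (1994).
3. S. V. Novikov, J. Chem. Phys. **143**, 164510 (2015); arXiv:1508.01817.
4. A. Iksanov and V. Wachtel, *Precise tail behavior of some Dirichlet series*, arXiv:2310.10097.
5. A. Granville and K. Soundararajan, Geom. Funct. Anal. **13**, 992 (2003).
6. C. Madigan and V. Bulović, Phys. Rev. Lett. **97**, 216402 (2006).
7. S. V. Novikov, J. Chem. Phys. **154**, 124711 (2021); arXiv:2209.14640, Sec. III E.
8. Y. Jiang, Z. Qiu, J. Liu, H. Hao, and X.-Y. Zhang, *The thermodynamic limit of classical lattice dipoles in an applied field*, arXiv:2612.10503.
9. A. Levy, D. Andelman, and H. Orland, J. Chem. Phys. **139**, 164909 (2013).
10. P. Flajolet, X. Gourdon, and P. Dumas, Theor. Comput. Sci. **144**, 3 (1995).
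11. J. M. Borwein, M. L. Glasser, R. C. McPhedran, J. G. Wan, and I. J. Zucker, *Lattice Sums Then and Now* (Cambridge University Press, 2013).
12. R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019).
13. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
14. L. Onsager, J. Phys. Chem. **43**, 189 (1939).
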